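\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newtheorem{ex}{Example}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\fv}{{\mathfrak v}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\bG}{{\mathbf G}}
\newcommand{\bH}{{\mathbf H}}
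\newcommand{\pc}{p_{\mathrm c}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}
\title{Hamiltonian 2-forms on complete K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the complete K\"ahler manifolds which admit a hamiltonian $2$-form,
in every dimension and of every order. This removes compactness from the global
classification of Apostolov, Calderbank, Gauduchon and T\o nnesen-Friedman. No
hypothesis is made at infinity, and no covering or blow-up is taken.

Each such manifold of positive order is a quotient of a product of odd
dimensional spheres, Sasakian manifolds and a euclidean space. Its metric is
governed by a function of one variable, and we find necessary and sufficient
integral conditions on this function for completeness.

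As an application, we show that complete weakly Bochner-flat K\"ahler metrics
have bounded Ricci curvature, and we prove the conjecture of the same authors
that the compact ones have order at most one.
\end{abstract}
\maketitle

The subject of this paper is the global geometry of a class of K\"ahler metrics
which underlies many explicit constructions. The class was introduced by
Apostolov, Calderbank and Gauduchon~\cite{ACG1}.

\begin{defn}
A real $J$-invariant $2$-form $\phi$ on a K\"ahler $2m$-manifold
$(M,g,J,\omega)$ is \emph{hamiltonian} if
\[
\nabla_X\phi=\tfrac12(d\tr\phi\wedge JX-d^c\tr\phi\wedge X)
\]
for all $X$. For $m=1$ one asks instead that $J\grad\tr\phi$ be Killing. The
\emph{order} $\ell$ of $\phi$ is the number of its nonconstant eigenvalues, as
a hermitian endomorphism.
\end{defn}

The local structure of these metrics was found in~\cite{ACG1}. The compact ones
were classified, up to a blow-up and a covering, by the same authors and
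T\o nnesen-Friedman~\cite{ACGT2}. They live on projective bundles over local
K\"ahler products; see~\cite[App.~A]{ACGT3} for a refined formulation.

In the noncompact case, hamiltonian $2$-forms have mostly served as an Ansatz.
Hwang and Singer~\cite{HS} determined when the order one metrics on line
bundles are complete. Complete metrics of higher order have been constructed,
among others, by Apostolov--Rollin~\cite{AR}, Apostolov--Cifarelli~\cite{AC}
and Cifarelli~\cite{Cif}. Bryant~\cite{Bry} classified the complete
Bochner-flat metrics, which form a finite dimensional subfamily. Some global
facts, such as the ordering of the eigenvalues, are known from c-projective
geometry~\cite{CEMN}. We know of no general classification.

The method of~\cite{ACGT2} starts from the convexity theorem, and shows that
$\phi$ generates an $\ell$-torus action with a smooth K\"ahler quotient. On a
complete manifold the momentum map need not be proper, the group need not be
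compact or closed, and the quotient need not be Hausdorff. We therefore argue
differently. Our main result, Theorem~\ref{t:main}, says that the complete
connected K\"ahler manifolds with a hamiltonian $2$-form of order $\ell\geq1$
are exactly the quotients
\[
M=\Bigl(\cZ\times\prod_{a\in A}P_a\times\R^\ell\Bigr)\Big/\,\Gamma .
\]
Here $\cZ$ is a product of odd dimensional spheres and a euclidean space, the
$P_a$ are complete simply connected Sasakian manifolds, and $\Gamma$ is a
closed group of automorphisms which acts freely and has a prescribed abelian
Lie algebra. The metric is explicit, and the data are determined by
$(M,g,J,\phi)$. Along the way we obtain the following.
\begin{itemize}
\item An exact criterion for completeness (Proposition~\ref{p:complete}). For
$\ell\geq2$ it is not enough to test one eigenvalue at a time.
\item A description of the complex structure (Proposition~\ref{p:complex}).
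\item A bundle structure whenever the Killing fields of $\phi$ have a common
zero. This contains the compact classification (Proposition~\ref{p:vertex}).
\item Structure results for complete weakly Bochner-flat metrics. In
particular, the compact ones have order $0$ or $1$ (Theorem~\ref{t:wbf}). This
was conjectured in the introduction of~\cite{ACGT4}, where it was established
up to real dimension six.
\end{itemize}

Our starting point is the local classification, which we recall in a convenient
notation. If $\ell=0$ then $\phi$ is parallel and the de Rham theorem applies,
so we assume $\ell\geq1$ throughout. Write the characteristic polynomial of
$\phi$ as $\pc(t)\,p(t)$, where
\[
\pc(t)=\prod_a(t-a)^{d_a},\qquad
p(t)=\prod_{j=1}^\ell(t-\xi_j)=t^\ell-\sigma_1t^{\ell-1}+\cdots .
\]
Here $a$ runs over the distinct constant roots, and $\xi_1\leq\cdots\leq
\xi_\ell$ are the nonconstant ones. Let $\E$ be the affine space of monic real
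polynomials of degree $\ell$. Let $\fg$ be the dual of the space of polynomials
of degree $<\ell$, and let $\varepsilon_t\in\fg$ be evaluation at $t$. We view
$p$ as a map $M\to\E$, and for $u\in\fg$ we define $K_u$ by
$\iota_{K_u}\omega=-\langle u,dp\rangle$.

\begin{thm}[\cite{ACG1}; see also {\cite[Theorem 1]{ACGT2}}]\label{t:local}
Let $\phi$ be a hamiltonian $2$-form of order $\ell$ on a connected K\"ahler
manifold $M$. The $K_u$ are commuting Killing fields which preserve $J$ and
$\phi$. The set $M^0$ where $p$ is a submersion is dense, and there the $\xi_j$
are distinct from each other and from the constant roots.

Choose constants $\kappa_a$ with $L_a:=\kappa_ap(a)>0$ on $M^0$, and put
$u_a=\kappa_a\varepsilon_a$. Then $M^0$ is locally a product
$\R^\ell\times\fg\times\prod_aS_a$, with coordinates $\xi_j$ and $\tau$ on the
first two factors and with $(S_a,g_a,\omega_a)$ K\"ahler of dimension $2d_a$,
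such that
\begin{equation}\label{e:metric}\begin{split}
g&=\textstyle\sum_aL_a\,g_a+\bG(dp,dp)+\bH(\theta,\theta),\\
\omega&=\textstyle\sum_aL_a\,\omega_a+\langle dp\wedge\theta\rangle,\\
\phi&=\textstyle\sum_aaL_a\,\omega_a
+\langle(t\,dp+p\,d\sigma_1)\wedge\theta\rangle .
\end{split}\end{equation}
Here $\theta=d\tau+\sum_au_a\lambda_a$ for primitives $\lambda_a$ of $\omega_a$
on $S_a$. The mutually inverse forms $\bG,\bH$ are given, in terms of functions
$\Theta_j$ of one variable and $p_j(t)=p(t)/(t-\xi_j)$, by
\begin{equation}\label{e:GH}
\bG(dp,dp)=\sum_j\frac{p'(\xi_j)}{\Theta_j(\xi_j)}\,d\xi_j^2,\qquad
\bH(u,v)=\sum_j\frac{\Theta_j(\xi_j)}{p'(\xi_j)}\,u(p_j)\,v(p_j).
\end{equation}
Conversely, wherever $g$ is positive, these formulae define a K\"ahler metric
with a hamiltonian $2$-form having these roots.
\end{thm}

The complement of $M^0$ is the zero set of a holomorphic $\ell$-vector. So
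$M^0$ is connected, and its intrinsic distance is the restriction of that of
$M$. The description above is often stated on an unspecified connected dense
open set, but it then holds on all of $M^0$. Indeed, $p$ has only real roots
and $p(a)$ does not change sign, so the roots are separated as stated wherever
$p$ is a submersion. The tensors in~\eqref{e:metric} are smooth there, and the
identities between them persist by continuity.

We also note that, in any fixed basis of $\fg$, the Vandermonde determinant
gives
\begin{equation}\label{e:det}
\det\bH=\mathrm{const}\cdot\textstyle\prod_j|\Theta_j(\xi_j)|.
\end{equation}

In section~\ref{s:profiles} we introduce the one variable data and study the
metric $\bG$. In section~\ref{s:model} we construct the quotients.
Section~\ref{s:global} recovers the data from an arbitrary complete manifold.
The classification and its consequences are in section~\ref{s:class}.

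\tableofcontents

\section{Profiles and momentum domains}\label{s:profiles}

We first describe the possible ranges of the roots $\xi_j$, and the functions
$\Theta_j$ on them.

\subsection{Profiles}

\begin{defn}
A \emph{profile} of order $\ell$ consists of the following.
\begin{enumerate}
\item Finitely many pairwise disjoint intervals in $\R$ with nonempty interior,
called \emph{chains}. They may be open, closed or half-open, and may be
unbounded.
\item On each chain, a smooth function $\Theta$ with finitely many zeros, all
simple, which vanishes at each endpoint belonging to the chain. Let $B$ be the
set of all these zeros. We require that removing $B$ from the chains leaves
$\ell$ open intervals $I_1^0<\cdots<I_\ell^0$, with $(-1)^{\ell-j}\Theta>0$ on
$I_j^0$.
\item A finite set $A\subset\R$ disjoint from the chains, and integers
$d_a\geq1$ for $a\in A$ and $d_\beta\geq0$ for $\beta\in B$.
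\end{enumerate}
\end{defn}

Two chains may share an endpoint, which then belongs to at most one of them. No
compatibility of $\Theta$ is imposed at such a point.

Let $I_j$ be the closure of $I^0_j$ in its chain, and put
\[
\Delta=\bigl\{\textstyle\prod_j(t-\xi_j):\xi_j\in I_j\bigr\}\subset\E,\qquad
\Delta^0=\bigl\{\textstyle\prod_j(t-\xi_j):\xi_j\in I_j^0\bigr\}.
\]
Formula~\eqref{e:GH}, with $\Theta_j=\Theta|_{I_j^0}$, defines positive
definite forms $\bG$ and $\bH$ on $\Delta^0$. For $a\in\Sigma:=A\cup B$ we set
$L_a(p)=\kappa_ap(a)$ and $u_a=\kappa_a\varepsilon_a$, where
\begin{equation}\label{e:kappa}
\kappa_\beta=-2/\Theta'(\beta)\quad(\beta\in B),\qquad
\kappa_a=\pm1\quad(a\in A).
\end{equation}
For $a\in A$ the sign is chosen so that $L_a>0$ on $\Delta$. The sign condition
on $\Theta$ gives $L_\beta\geq0$ on $\Delta$.

For $p\in\Delta$, let $F(p)$ be the set of roots of $p$ in $B$. It is empty if
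and only if $p\in\Delta^0$. Any $\ell$ or fewer of the $u_a$ are linearly
independent, and this applies in particular to those indexed by $F(p)$.

\begin{lemma}\label{l:domain}
$\Delta$ is a convex, relatively open subset of
$\{p\in\E:L_\beta(p)\geq0\text{ for all }\beta\in B\}$.
\end{lemma}
\begin{proof}
Let $[s_j,t_j]\subset I_j$ with $s_j<t_j$. The polynomials with $\xi_j\in
[s_j,t_j]$ for all $j$ form the closure of the convex set defined by
$(-1)^{\ell-j}p(s_j)<0<(-1)^{\ell-j}p(t_j)$. Hence $\Delta$ is convex.

Now perturb $p_0\in\Delta$. Simple roots remain real. If a simple root $\xi_j$
equals $\beta\in B$, the inequality $L_\beta\geq0$ says that it remains in
$I_j$. A multiple root of $p_0$ is a double root $\beta\in I_j\cap I_{j+1}$.
There $L_\beta\geq0$ says that the corresponding quadratic factor is
nonpositive at $\beta$, so its roots are real and lie on either side of
$\beta$.
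\end{proof}

\subsection{Boundary behaviour}

The next lemma puts $\bH$ in the form used for toric metrics
in~\cite{Abr} and~\cite[\S1.4]{ACGT2}.

\begin{lemma}\label{l:H}
Let $p_0\in\Delta$ and $F=F(p_0)$. Complete $(u_\beta)_{\beta\in F}$ to a basis
of $\fg$. Let $D$ be the diagonal matrix with entries $2L_\beta$ for $\beta\in
F$, and $1$ in the other places. Then near $p_0$ we have $\bH=D+DED$ for a
smooth symmetric matrix $E$, the matrix $1+ED$ is invertible, and $\bG-D^{-1}$
is smooth.
\end{lemma}
\begin{proof}
Choose $\hat\Theta\in C^\infty(\R)$ which agrees with $\Theta$ near each root
of $p_0$, within the chain containing that root. The division
theorem~\cite{Mat} gives
\[
\hat\Theta(t)=p(t)\Phi(t,p)+R(t,p),
\]
with $\Phi,R$ smooth on $\R\times\E$ and $R$ a polynomial of degree $<\ell$ in
$t$. For $p\in\Delta^0$ near $p_0$ we have
$R(t)/p(t)=\sum_j\Theta(\xi_j)/\bigl(p'(\xi_j)(t-\xi_j)\bigr)$. Therefore
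\begin{align*}
\bH(\varepsilon_s,\varepsilon_t)&=\frac{R(s)p(t)-R(t)p(s)}{t-s}\\
&=\frac{\hat\Theta(s)p(t)-\hat\Theta(t)p(s)}{t-s}
+p(s)p(t)\,\frac{\Phi(t)-\Phi(s)}{t-s}.
\end{align*}
Thus $\bH$ is smooth. Taking $s=\beta\in F$ shows that $\bH(u_\beta,\cdot)$ is
$L_\beta$ times a smooth function. It also shows that, for $\beta'\in F$, the
difference $\bH(u_\beta,u_{\beta'})-2\delta_{\beta\beta'}L_\beta$ is
$L_\beta L_{\beta'}$ times a smooth function. This proves $\bH=D(1+ED)$.

The zeros of $\Theta$ are simple, so by~\eqref{e:det} the ratio
$\det\bH/\det D$ is bounded away from zero near $p_0$. Hence $1+ED$ is
invertible, and $\bG-D^{-1}=-(1+ED)^{-1}E$.
\end{proof}

In particular, the kernel of $\bH$ at $p\in\Delta$ is spanned by the $u_\beta$
with $\beta\in F(p)$.

\subsection{Completeness}

\begin{defn}
A profile is \emph{complete} if the following conditions hold.
\begin{itemize}
\item[(C1)] $\int|\Theta|^{-1/2}\,dt$ diverges at each finite endpoint of a
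chain which does not belong to that chain.
\item[(C2)] $\int|t|^{(\ell-1)/2}\,|\Theta|^{-1/2}\,dt$ diverges at each
infinite end of a chain.
\item[(C3)] If two chains share an endpoint $e$, then
$\int|t-e|^{1/2}\,|\Theta|^{-1/2}\,dt$ diverges on at least one side of $e$.
\end{itemize}
\end{defn}

For $\ell=1$ this is the familiar criterion, cf.~\cite{HS}. Condition (C3) does
not follow from the others: consider a function $\Theta$ vanishing to exactly
second order on both sides of $e$.

\begin{prop}\label{p:complete}
A profile is complete if and only if every path $[0,1)\to\Delta^0$ of finite
$\bG$-length converges in $\Delta$.
\end{prop}
\begin{proof}
If (C1) or (C2) fails, move one root to the end in question and keep the others
fixed. If (C3) fails, take $\xi_j=e-s$ and $\xi_{j+1}=e+s$ with $s\to0$, again
keeping the others fixed; then $p'(\xi_j)$ and $p'(\xi_{j+1})$ are $O(s)$. In
each case the path has finite length and no limit in $\Delta$.

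Conversely, suppose the profile is complete, and take a path of finite length.
Choose $c_k\in[\sup I_k,\inf I_{k+1}]$ for $1\leq k<\ell$. These points are
distinct. With $\mu(t)=\prod_k|t-c_k|$, we have $|p'(\xi_j)|\geq\mu(\xi_j)>0$
on $\Delta^0$. So a primitive of $(\mu/|\Theta|)^{1/2}$ on $I_j^0$, evaluated
at $\xi_j$, has bounded variation along the path. It follows that $\xi_j$ has a
limit $\xi_j^*\in[-\infty,\infty]$, and that $(\mu/|\Theta|)^{1/2}$ is
integrable on $I_j^0$ near $\xi_j^*$. By (C2), all the limits are finite.

Suppose that $e=\xi_j^*\notin I_j$. If no other root tends to $e$, then
$|p'(\xi_j)|$ is bounded below along the path, which contradicts (C1).
Otherwise $e$ is a common endpoint of two chains and is one of the $c_k$. Then
$|t-e|^{1/2}|\Theta|^{-1/2}$ is integrable on both sides of $e$, which
contradicts (C3).
\end{proof}

\section{The quotient construction}\label{s:model}

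The construction of this section combines that of Delzant~\cite{Del} with the
generalized Calabi construction of~\cite[\S2.5]{ACGT2}. We use Sasakian
manifolds in place of circle bundles, as in the join construction~\cite{BGO}.

\subsection{The space and the group}\label{s:space}

A Sasakian manifold $P_a$ will be described by its contact form $\alpha_a$, its
Reeb field $T_a$ and its transverse K\"ahler structure
$(g_a,\omega_a=d\alpha_a)$. It is complete if $g_a+\alpha_a^2$ is complete. Its
automorphism group $\Aut(P_a)$ is a closed group of isometries, and so acts
properly.

Fix a profile. For each $a\in A$, choose a complete, connected, simply
connected Sasakian manifold $P_a$ of dimension $2d_a+1$. For $\beta\in B$, let
$P_\beta$ be the unit sphere in $\C^{d_\beta+1}$, with
$\alpha_\beta=d^c\log|z_\beta|$ and $\Aut(P_\beta)=U(d_\beta+1)$. In terms of
$x=\frac12|z_\beta|^2$, the flat K\"ahler structure of $\C^{d_\beta+1}$ is
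\begin{equation}\label{e:flat}
x\,g_\beta+\frac{dx^2}{2x}+2x\,\alpha_\beta^2,\qquad d(x\alpha_\beta),
\end{equation}
and the $1$-form $x\alpha_\beta$ is smooth at the origin. Define
\begin{gather*}
\cZ=\Bigl\{(p,z)\in\Delta\times\prod_{\beta\in B}\C^{d_\beta+1}:
|z_\beta|^2=2L_\beta(p)\text{ for all }\beta\in B\Bigr\},\\
\cN=\cZ\times\prod_{a\in A}P_a\times\fg,\qquad\qquad
\cG=\prod_{a\in\Sigma}\Aut(P_a)\times\fg .
\end{gather*}
The group $\cG$ acts properly on $\cN$, with $\fg$ translating the last
coordinate $\tau$. The part of $\cN$ over $\Delta^0$ is
\[
\cN^0=\Delta^0\times Q,\qquad Q=\prod_{a\in\Sigma}P_a\times\fg.
\]

\begin{lemma}\label{l:Z}
$\cZ$ is a smooth manifold. It is diffeomorphic to the product of a euclidean
space with one sphere for each compact chain $C$, of dimension
$2\sum_{\beta\in B\cap C}(d_\beta+1)-1\geq3$.
\end{lemma}
\begin{proof}
Smoothness follows from Lemma~\ref{l:domain} and the independence of the
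$u_\beta$ with $z_\beta=0$.

Factorize $p=\prod_Cp_C$ according to the chains. The factors are coprime, so
they depend smoothly on $p$. For $\beta\in C$, the function $L_\beta$ is a
positive smooth multiple of $|p_C(\beta)|$. After rescaling the $z_\beta$, we
may therefore treat each chain separately.

Let $C$ be divided into $k$ intervals by $e_0<\cdots<e_k$. The range of $p_C$
is defined by the inequalities $(-1)^{k-i}p_C(e_i)\geq0$ for the finite $e_i$,
strict when $e_i\notin C$. If $C$ is bounded, these functions are multiples of
barycentric coordinates on a simplex. Otherwise they are part of an affine
coordinate system. So the range is a simplex if $C$ is compact, and this gives
a sphere. If $C$ is not compact, the range is diffeomorphic to $[0,\infty)^k$
or $[0,\infty)^{k-1}\times\R$, and this gives a euclidean space.
\end{proof}

Let $\fh\cong\R^\Sigma$ be the central subalgebra of the Lie algebra of $\cG$
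spanned by the elements $T_a-u_a$, $a\in\Sigma$. It acts locally freely on
$\cN$, again because the $u_\beta$ with $z_\beta=0$ are independent.

\begin{defn}
A subgroup $\Gamma\subset\cG$ is \emph{admissible} if it is closed, has Lie
algebra $\fh$, and acts freely on $\cN$.
\end{defn}

\subsection{The K\"ahler structure}

On $\cN^0$, put $\theta=d\tau+\sum_{a\in\Sigma}u_a\alpha_a$, and define tensors
$g,\omega,\phi$ by~\eqref{e:metric}. They are $\cG$-invariant, and their
contractions with $\fh$ vanish.

\begin{prop}\label{p:model}
Let $\Gamma\subset\cG$ be a closed subgroup with Lie algebra $\fh$ which acts
freely on $\cN^0$. Then $(g,\omega,\phi)$ make $\cN/\Gamma$ a K\"ahler orbifold
with a hamiltonian $2$-form of order $\ell$. It is a manifold if $\Gamma$ is
admissible. It is complete if and only if the profile is complete.
\end{prop}
\begin{proof}
The action is proper and locally free, so the quotient is an orbifold. On
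$\cN^0/\Gamma$ the tensors have the local form of Theorem~\ref{t:local}. We
show that they extend smoothly to $\cN$.

For the $2$-forms, this follows from the smoothness of $L_\beta\alpha_\beta$,
since
\begin{align*}
\omega&=\textstyle\sum_ad(L_a\alpha_a)+\langle dp\wedge d\tau\rangle,\\
\phi&=\textstyle\sum_a\bigl(a\,d(L_a\alpha_a)+d\sigma_1\wedge L_a\alpha_a\bigr)
+\langle(t\,dp+p\,d\sigma_1)\wedge d\tau\rangle.
\end{align*}
For $g$, work over a neighbourhood of $p_0\in\Delta$, in the basis of
Lemma~\ref{l:H}. There $\theta-\sum_{\beta\in F}u_\beta\alpha_\beta$ is smooth,
and hence so is $D\theta$. By that lemma, $g$ differs by a smooth tensor from
\[
\sum_{\beta\in F}\Bigl(L_\beta g_\beta+\frac{dL_\beta^2}{2L_\beta}
+2L_\beta\alpha_\beta^2\Bigr),
\]
which is smooth by~\eqref{e:flat}.

Next consider the symplectic product of the spaces $\C^{d_\beta+1}$, the cones
$(\R_+\times P_a,d(x_a\alpha_a))$ for $a\in A$, and $\E\times\fg$. Put
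$x_\beta=\frac12|z_\beta|^2$. Then $(x_a-L_a(p))_{a\in\Sigma}$ is a momentum
map for $\fh$, the manifold $\cN$ is open in its zero level, and $\omega$ is
the restricted symplectic form. So $\omega$ is nondegenerate on $\cN/\Gamma$.
The endomorphism $J$ relating $g$ and $\omega$ is therefore smooth. By
continuity, $(g,J,\omega)$ is K\"ahler and $\phi$ is hamiltonian everywhere.

The projection $\cN^0/\Gamma=\Delta^0\times Q/\Gamma\to(\Delta^0,\bG)$ is a
riemannian submersion, and is isometric on each slice $\Delta^0\times\{*\}$. So
if $\cN/\Gamma$ is complete, then so is the profile, by
Proposition~\ref{p:complete}.

Conversely, let the profile be complete. Since $\cN\smallsetminus\cN^0$ has
codimension at least two, it suffices to show that each path of finite length
in $\cN^0/\Gamma$ converges in $\cN/\Gamma$. By Proposition~\ref{p:complete},
such a path lies over a compact subset of $\Delta$. Let $h$ be the
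$\cG$-invariant metric on $\cN$ induced by the metrics $g_a+\alpha_a^2$
($a\in A$) and by euclidean metrics on $\E$, $\fg$ and the $\C^{d_\beta+1}$.
Lift the path $h$-orthogonally to the $\Gamma$-orbits. In frames adapted to the
Sasakian structures, $g$, $h$ and the tangent space to the orbit depend only on
the point of $\cZ$. Since $\cZ\to\Delta$ is proper, $h\leq\mathrm{const}\cdot g$
along the lift. The lift thus has finite $h$-length and lies in a closed subset
of a complete product, so it converges.
\end{proof}

\subsection{The complex structure}

Define $y\colon\Delta^0\to\fg$, up to a constant, by
\[
\langle y(p),f\rangle=-\sum_{j=1}^\ell\int^{\xi_j}\frac{f(t)}{\Theta(t)}\,dt
\qquad(\deg f<\ell).
\]
Then $dy=\bG(dp,\cdot)$. Since $d^cp=\bH(\theta,\cdot)$, we have $d^cy=\theta$,
as in~\cite{ACG1}. Consider the complex manifold
\[
\cC=\prod_{\beta\in B}\C^{d_\beta+1}\times\prod_{a\in A}(\R_+\times P_a)
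\times(\fg\otimes\C).
\]
We write $r_a$ ($a\in\Sigma$) for the radial coordinates, so that
$d^c\log r_a=\alpha_a$, and $\chi+i\tau$ for the last coordinate. The group
$\cG$ acts holomorphically on $\cC$. So does $s\in\R^\Sigma$, by
\[
\delta_s\colon\quad r_a\mapsto e^{s_a}r_a,\qquad
\chi\mapsto\chi-\textstyle\sum_as_au_a,
\]
and this complexifies the action of $\fh$.

\begin{prop}\label{p:complex}
If $\Gamma$ is admissible, then $\cN/\Gamma$ is biholomorphic to
$\cU/(\Gamma\times\R^\Sigma)$ for an invariant open set $\cU\subset\cC$. Where
all the $z_\beta$ are nonzero, $\cU$ is defined by
\[
Y:=\chi+\textstyle\sum_{a\in\Sigma}u_a\log r_a\in y(\Delta^0).
\]
At each point of $\cU$, the set $\{\beta:z_\beta=0\}$ equals $F(p)$ for some
$p\in\Delta$.
\end{prop}
\begin{proof}
For $F\subset B$ put $y_F=y-\frac12\sum_{\beta\in F}u_\beta\log(2L_\beta)$. By
Lemma~\ref{l:H}, $y_F$ is smooth wherever $F(p)\subset F$. Define a smooth
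$\cG$-equivariant map $\Psi\colon\cN\to\cC$ by setting $\chi=y_B(p)$ and
$r_a=1$ for $a\in A$, and keeping the other coordinates. On $\cN^0$ we have
$Y\circ\Psi=y$. Since $d^cY=\theta$ on $\cC$, the map $\Psi$ induces
holomorphic maps from open subsets of $\cN/\Gamma$ to the local quotients of
$\cC$ by the locally free action of $\fh\otimes\C$.

We claim that $(s,x)\mapsto\delta_s\Psi(x)$ is injective. Suppose that
$\delta_s\Psi(x)=\Psi(x')$, where $x,x'$ lie over $p_0,p_1$. Then $s_a=0$ for
$a\in A$, the sets $F(p_0)$ and $F(p_1)$ are equal, say to $F$, and
\[
y_F(p_1)-y_F(p_0)=-\textstyle\sum_{\beta\in F}s_\beta u_\beta.
\]
Pair this with $f=p_1-p_0$, which is annihilated by $u_\beta$ for $\beta\in F$.
Along the segment $[p_0,p_1]\subset\Delta$, the derivative of $\langle
y_F,f\rangle$ is a limit of values of $\bG(f,f)$. It is positive if $f\neq0$,
because $\bH$ is locally bounded on $\Delta$. Hence $p_0=p_1$, and then $s=0$
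and $x=x'$.

An injective holomorphic map between manifolds of equal dimension is an open
embedding. So $(s,x)\mapsto\delta_s\Psi(x)$ is a diffeomorphism onto an open
set $\cU$, which has the required properties.
\end{proof}

\section{Global geometry of a hamiltonian 2-form}\label{s:global}

In this section $M$ is a complete connected K\"ahler manifold with a
hamiltonian $2$-form of order $\ell\geq1$. We extract from it a profile,
Sasakian manifolds and a group.

\subsection{The regular set}

The functions $\Theta_j$ of Theorem~\ref{t:local} are defined only locally and
need not be analytic. Our first task is to show that they are single valued.

\begin{prop}\label{p:product}
The sets $I_j^0=\xi_j(M^0)$ are disjoint open intervals which contain no
constant root, and $\Theta_j$ is a globally defined function on $I_j^0$.
Moreover, with $\Delta^0\cong\prod_jI_j^0$,
\[
M^0=p^{-1}(\Delta^0)\cong\Delta^0\times P,
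\]
where $P$ is a level set of $p$. The manifold $P$ is connected and complete,
and $\theta,g_a,\omega_a$ are pulled back from it.
\end{prop}
\begin{proof}
On $M^0$ put $Y_j=\grad\xi_j/|\grad\xi_j|^2$ and
$\vartheta_j=p'(\xi_j)|\grad\xi_j|^2$. In the coordinates of
Theorem~\ref{t:local}, $Y_j=\partial/\partial\xi_j$ and
$\vartheta_j=\Theta_j(\xi_j)$. So the $Y_j$ commute and preserve
$\theta,g_a,\omega_a$, and $Y_j$ preserves $\xi_k$ and $\vartheta_k$ for $k\neq
j$. By~\eqref{e:det}, $\prod_k|\vartheta_k|$ extends continuously to $M$ as a
multiple of the Gram determinant of the Killing fields. It vanishes exactly off
$M^0$.

Fix $j$. Parameterize the maximal integral curve of $Y_j$ through $x\in M^0$ by
$\xi_j$. It is defined on an open interval $I(x)$, on which $\vartheta_j$
becomes a function $\Theta_x$. We claim that $(I(x),\Theta_x)$ is independent
of $x$. It is constant along the integral curves, and $M^0$ is connected. So it
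suffices to consider $x$ in one component $N$ of a level set of $\xi_j$ in
$M^0$.

Fix $x_0\in N$ and a compact interval $I\subset I(x_0)$ containing
$\xi_j(x_0)$. Let $N'$ be the set of $x\in N$ such that $I\subset I(x)$ and
$\Theta_x=\Theta_{x_0}$ on $I$. The flow carries small connected open subsets
of $N$ to connected subsets of level sets of $\xi_j$, and $\vartheta_j$ is
constant on these. Hence $N'$ is open.

Now let $x_n\in N'$ converge to $x\in N$. Since
$|Y_j|^2=p'(\xi_j)/\vartheta_j$, the integral curves over $I$ through the $x_n$
have bounded length. Also $\prod_k|\vartheta_k|$ is bounded below on them. As
$M$ is complete, they lie in a compact subset of $M^0$, and therefore $x\in
N'$. Thus $N'=N$. Since $x_0$ and $I$ were arbitrary, the claim follows.

So the flow of $Y_j$ through any point exists for as long as $\xi_j\in I_j^0$.
These commuting flows identify $M^0$ with $\prod_jI_j^0\times P$, and $P$ is
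connected because $M^0$ is. The roots are separated on $M^0$, so the $I_j^0$
are disjoint and contain no constant root. By continuity, \eqref{e:det} holds
at every point of $p^{-1}(\Delta^0)$, so this set is $M^0$. In particular, $P$
is closed in $M$, and hence complete.
\end{proof}

We write $\Theta$ for the function equal to $\Theta_j$ on $I_j^0$. By
continuity,
\begin{equation}\label{e:Theta}
\Theta(\xi_j)=p'(\xi_j)\,|\grad\xi_j|^2
\end{equation}
at every point of $M$ where $\xi_j\in I_j^0$.

\subsection{The critical values}

Let $I_j=\xi_j(M)$. It lies between $I_j^0$ and its closure. Put
$B=\bigcup_j(I_j\smallsetminus I_j^0)$, and form chains by joining those
consecutive $I_j$ which have a point in common. Let $A$ be the set of constant
roots not in $B$, and put $d_\beta=0$ if $\beta\in B$ is not a constant root.

\begin{lemma}\label{l:profile}
$\Theta$ extends smoothly to each chain, with simple zeros at the points of
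$B$. The resulting profile is complete.
\end{lemma}
\begin{proof}
Let $\beta\in B$. The function $f=p(\beta)$ does not change sign on $M$, so its
zeros are critical points. Since $J\grad f$ is a nonzero Killing field, $\Hess
f\neq0$ at each zero. Further, $Z=f^{-1}(0)$ is locally a complex submanifold,
to which all $K_u$ and $JK_u$ are tangent.

Suppose first that $\xi_j(x)=\xi_{j+1}(x)=\beta$ at some point $x$. Put
$\xi_-=\xi_j-\beta$ and $\xi_+=\xi_{j+1}-\beta$. Near $x$, the quantities
\[
b_1=\xi_++\xi_-,\qquad b_2=\xi_+\xi_-,\qquad
r(t)=\frac{p(t)}{(t-\xi_j)(t-\xi_{j+1})}
\]
are smooth functions of $p$, and $f=r(\beta)b_2$ with $r(\beta)\neq0$. Let
$\varrho$ be the distance to $x$. Then $|\xi_\pm|\leq|b_1|+|b_2|^{1/2}
=O(\varrho)$. The gradients of $\xi_\pm$ are orthogonal on $M^0$, so
\[
|\grad b_2|\leq\max|\xi_\pm|\cdot|\grad b_1|.
\]
If $\grad b_1$ vanished at $x$, the left side would be $O(\varrho^2)$,
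contradicting $\Hess f\neq0$.

Now $\grad b_1$ is a pointwise combination of the $JK_u$, so it is tangent to
$Z$. Hence there is a curve in $Z$ through $x$ parameterized by $s=b_1$. For
$s\neq0$ the two roots are $\beta$ and $\beta+s$. The first is at an extremum,
so its gradient vanishes. Applying~\eqref{e:Theta} to the second gives
\[
\Theta(\beta+s)=s\,r(\beta+s)\,|\grad b_1|^2
\]
along the curve. Thus $\Theta$ is smooth across $\beta$, with a simple zero.

Suppose next that $\beta$ is nowhere a double root of $p$, and let
$\xi_j(x)=\beta$. Then $\xi_j$ is smooth near $x$, with an extremum and nonzero
hessian at $x$. By the Morse lemma in one variable, there is a curve through
$x$ along which $\xi_j=\beta\pm s^2$. By~\eqref{e:Theta}, $\Theta(\beta\pm
s^2)$ is a smooth function of $s$ vanishing to exactly second order. Whitney's
theorem on even functions~\cite{Whi} shows that $\Theta|_{I_j^0}$ is smooth up
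to $\beta$, with a simple zero.

In this case $\beta$ lies in only one of the intervals. Indeed, if $\beta\in
I_j\cap I_{j+1}$, take the path in $\Delta^0\times\{*\}$ with $\xi_j=\beta-s$,
$\xi_{j+1}=\beta+s$ and the other roots fixed. It has finite length, so it
converges in $M$ to a point where $\beta$ is a double root.

We therefore have a profile. Any path of finite length in
$\Delta^0\times\{*\}$ converges in $M$, and $p(M)\subset\Delta$. So the profile
is complete by Proposition~\ref{p:complete}.
\end{proof}

From now on we normalize the $\kappa_a$ by~\eqref{e:kappa}. Let
$\cH_a\subset\ker\theta\subset TP$ be the eigenbundle of the constant root $a$,
with $\cH_a=0$ if $d_a=0$. For $a\in\Sigma$ put
\[
\cF_a=\cH_a\oplus\R K_{u_a}.
\]
By Theorem~\ref{t:local}, $\cF_a$ is integrable. On a leaf we have
$\theta=u_a\alpha_a$ for a $1$-form $\alpha_a$, and $(\alpha_a,g_a,\omega_a)$
is a Sasakian structure. It is complete, since the leaves of a foliation of a
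complete manifold are complete.

\begin{lemma}\label{l:sphere}
For $\beta\in B$, the flow of $K_{u_\beta}$ at time $2\pi$ is the identity.
Moreover, some leaf of $\cF_\beta$ is covered by the standard Sasakian sphere
of dimension $2d_\beta+1$.
\end{lemma}
\begin{proof}
Let $\beta\in I_j$. Following an integral curve of $Y_j$ to its end, we reach a
point $x\in M$ with $\xi_j(x)=\beta$ and $\xi_k(x)\in I_k^0$ for $k\neq j$. Put
$f=L_\beta(p)$ and $K=K_{u_\beta}=J\grad f$. Lemma~\ref{l:H} gives
$|\grad f|^2=2f+O(f^2)$ near $x$. So $\Hess f$ at $x$ is the orthogonal
projection onto a nonzero complex subspace $\nu$. The flow of $K$ at time
$2\pi$ is an isometry which fixes $x$ to first order, so it is the identity.

Linearize this circle action by holomorphic coordinates
$(z,w)\in\nu\oplus\nu^\perp$ centred at $x$. The flow of $\grad f=-JK$ is then
$\psi_s(z,w)=(e^sz,w)$. Let $W\subset M^0$ be a small punctured ball in
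$\{w=0\}$. A vector $v$ at a point of $W$ is tangent to $W$ if and only if
$|d\psi_s(v)|\to0$ as $s\to-\infty$.

On $M^0=\Delta^0\times P$, the flow $\psi_s$ moves only the first factor. For
$v$ tangent to $P$, therefore,
\[
|d\psi_s(v)|^2\longrightarrow\textstyle\sum_aL_a(p(x))\,g_a(v,v)
+\bH_{p(x)}(\theta(v),\theta(v)).
\]
This limit vanishes exactly when $v\in\cF_\beta$. For $v$ tangent to $\Delta^0$
we apply the same formula to $Jv$. The two factors are orthogonal, so we obtain
$TW=\cF_\beta\oplus\R\grad f$. In particular $\dim_\C\nu=d_\beta+1$, and the
projection $W\to P$ induces a covering of a leaf of $\cF_\beta$ by the sphere
of rays in $\nu$.

The contact form of the leaf pulls back to $\alpha=d^cf/|df|^2$ on $W$. This is
invariant under $\psi_s$, and $f=\frac12|z|^2+O(|z|^3)$. Letting $s\to-\infty$
gives $\alpha=d^c\log|z|$. The complex structure on $\cH_\beta$ is induced from
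that of $W\subset\nu$. Hence the Sasakian structure is standard.
\end{proof}

\subsection{Splitting the level set}

In general $P$ does not fibre over a K\"ahler manifold, so we cannot apply the
de Rham theorem to a base. The next result takes its place. For related
statements about compact Sasakian manifolds, see~\cite{HeSun,BHLT}.

Let $Q=\prod_{a\in\Sigma}P_a\times\fg$ be as in \S\ref{s:space}. We call a
smooth map $\pi\colon Q\to P$ \emph{adapted} if
\[
\pi^*\theta=d\tau+\textstyle\sum_au_a\alpha_a,\qquad
\pi^*g_a=g_a,\qquad\pi^*\omega_a=\omega_a.
\]

\begin{prop}\label{p:split}
There are complete simply connected Sasakian manifolds $P_a$ $(a\in A)$, unique
up to isomorphism, for which there is a surjective adapted map $\pi\colon Q\to
P$. The group $\Gamma=\{\gamma\in\cG:\pi\circ\gamma=\pi\}$ is closed, has Lie
algebra $\fh$, and acts freely on $Q$ with quotient $P$. Its conjugacy class in
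$\cG$ does not depend on $\pi$.
\end{prop}
\begin{proof}
Let $\hat P\to P$ be the principal $\prod_aU(d_a)$-bundle of unitary frames of
the $(\cH_a,g_a)$. Locally it is the product of $\fg$ with the unitary frame
bundles of the $S_a$. The frame bundle of $S_a$ carries the fundamental fields
of $U(d_a)$ and the standard horizontal fields of the Levi-Civita connection.
Their lifts to $\ker\theta$ are globally defined on $\hat P$. Let $\fv_a$ be
the real vector space spanned by these lifts and by $K_{u_a}$.

The local formula $\theta=d\tau+\sum_au_a\lambda_a$ shows that each $\fv_a$
spans an integrable distribution. It also shows that $\fv_a$ commutes with
$\fv_b$ for $b\neq a$, and with every $K_u$. All these vector fields are
complete, because they project to vectors of constant length on $P$ and the
fibres of $\hat P$ are compact. Let $V_a$ be the group generated by the flows
of $\fv_a$. The groups $V_a$ commute with each other.

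Fix $\hat x\in\hat P$. The orbit $V_a\hat x$ is a leaf of the distribution
spanned by $\fv_a$. Its quotient by $U(d_a)$ is a complete Sasakian manifold,
whose unitary frame bundle is $V_a\hat x$. Define
\[
\hat\pi\colon\prod_aV_a\hat x\times\fg\to\hat P,\qquad
\bigl((v_a\hat x)_a,\tau\bigr)\mapsto
\exp(K_\tau)\Bigl(\prod_av_a\Bigr)\hat x .
\]
This is well defined because the groups commute: any one of the $v_a$ can be
made to act first. It is smooth, since compositions of flows give charts on the
orbits. It intertwines the vector fields in each $\fv_a$, and sends
translations of $\fg$ to the $K_u$. Hence it is an equivariant submersion. It
is onto, since these flows act transitively on the connected manifold $\hat P$.

If $d_a\geq1$, let $P_a$ be the universal cover of $V_a\hat x/U(d_a)$. If
$d_\beta=0$, let $P_\beta=\R/2\pi\Z$; this covers $V_\beta\hat x$ by
Lemma~\ref{l:sphere}. Then $\hat\pi$ induces a surjective adapted map $\pi$.

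Any adapted map restricts, on each slice $P_a\times\{*\}$, to a local
isomorphism into a leaf of $\cF_a$. By completeness this is a covering. So for
$d_a\geq1$, $P_a$ is the universal cover of every leaf of $\cF_a$. This gives
the uniqueness of the $P_a$. With Lemma~\ref{l:sphere}, it also shows that
$P_\beta$ is the standard sphere.

Now let $\pi,\pi'$ be adapted maps with $\pi(\zeta)=\pi'(\zeta')$. We claim
that there is a unique $\gamma\in\cG$ with $\gamma(\zeta)=\zeta'$ and
$\pi'\circ\gamma=\pi$. The slices through $\zeta$ and $\zeta'$ give two
coverings by $P_a$ of the same leaf. There is a unique
$\gamma_a\in\Aut(P_a)$ which intertwines them and sends $\zeta_a$ to
$\zeta'_a$; for $d_a=0$ it is a rotation. Together with the translation by
$\tau'-\tau$, these define the only possible $\gamma$. The adapted maps
$\pi'\circ\gamma$ and $\pi$ lift to the frame bundles. The lifts agree over
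$\zeta$, and both intertwine the vector fields above. So they agree everywhere,
and the claim is proved.

The statement about conjugacy follows. Taking $\pi'=\pi$ shows that $\Gamma$
acts simply transitively on each fibre of $\pi$. The group $\Gamma$ is closed
by definition. Its Lie algebra contains $\fh$, and has the dimension $|\Sigma|$
of a fibre, so it equals $\fh$.
\end{proof}

\section{Complete K\"ahler manifolds with hamiltonian 2-forms}\label{s:class}

We now assemble the classification. We then make the condition on $\Gamma$ more
explicit in two cases, and apply the result to weakly Bochner-flat metrics.

\subsection{General classification}

\begin{thm}\label{t:main}
Let $(M,g,J,\omega)$ be a complete connected K\"ahler $2m$-manifold with a
hamiltonian $2$-form $\phi$ of order $\ell\geq1$. Then there exist
\begin{enumerate}
\item a profile of order $\ell$ satisfying \textup{(C1)--(C3)}, with
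$m=\ell+\sum_{a\in\Sigma}d_a$,
\item complete simply connected Sasakian manifolds $P_a$ of dimension $2d_a+1$,
for $a\in A$,
\item an admissible subgroup $\Gamma\subset\cG$,
\end{enumerate}
such that $(M,g,\omega,\phi)$ is isomorphic to
\[
\Bigl(\cZ\times\prod_{a\in A}P_a\times\fg\Bigr)\Big/\,\Gamma
\]
with the structure~\eqref{e:metric}, where
$\theta=d\tau+\sum_{a\in\Sigma}u_a\alpha_a$. The profile, the isomorphism
classes of the $P_a$ and the conjugacy class of $\Gamma$ are uniquely
determined by $(M,g,J,\phi)$.

Conversely, any data \textup{(i)--(iii)} define a complete connected K\"ahler
manifold with a hamiltonian $2$-form of order $\ell$.
\end{thm}
\begin{proof}
The converse is Proposition~\ref{p:model}. Given $M$, Lemma~\ref{l:profile}
provides a complete profile, and Proposition~\ref{p:split} provides the $P_a$
and $\Gamma$. With Proposition~\ref{p:product}, they give an isomorphism
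\[
M^0\cong\Delta^0\times Q/\Gamma=\cN^0/\Gamma.
\]
By Proposition~\ref{p:model}, $\cN/\Gamma$ is a complete K\"ahler orbifold.
Both $M$ and $\cN/\Gamma$ are metric completions of $M^0$, so the isomorphism
extends to an isometry of metric spaces.

The stabilizer $\Gamma_x$ of a point $x\in\cN$ acts effectively on a slice,
because $\Gamma$ acts freely on $\cN^0$. So the volume density of $\cN/\Gamma$
at the image of $x$ is $1/|\Gamma_x|$. On the manifold $M$ the density is $1$.
Hence $\Gamma$ acts freely, and is admissible. The isometry is smooth by the
Myers--Steenrod theorem, and it preserves $\omega$ and $\phi$ by continuity.

For uniqueness, observe that the profile of any quotient $\cN/\Gamma$ is
recovered from the ranges and multiplicities of the roots and
from~\eqref{e:Theta}. Moreover $Q\to Q/\Gamma$ is an adapted map to a level
set, so Proposition~\ref{p:split} applies.
\end{proof}

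In particular, the momentum map $p$ has convex image $\Delta$ and connected
fibres, although it need not be proper.

\subsection{Simply connected manifolds}

By Lemma~\ref{l:Z}, $\cN$ is simply connected, so $\pi_1(M)=\pi_0(\Gamma)$. Put
$n=|\Sigma|$ and
\[
\fn=\bigl\{\textstyle\sum_as_aT_a:\sum_as_au_a=0\bigr\}\subset\fh.
\]
This has dimension $\max(n-\ell,0)$. A complement of $\fn$ in $\fh$ acts simply
transitively, by translations, on the span of the $u_a$ in $\fg$. Dividing by
this complement first gives the following.

\begin{cor}
The simply connected manifolds in Theorem~\textup{\ref{t:main}} are those with
$\Gamma=\exp\fh$.
\begin{enumerate}
\item If $n\leq\ell$, this group is always admissible, and $M$ is diffeomorphic
to $\cZ\times\prod_{a\in A}P_a\times\R^{\ell-n}$.
\item If $n>\ell$, it is admissible if and only if $\exp\fn$ is closed and acts
freely on $\cZ\times\prod_{a\in A}P_a$. In that case $M$ is the quotient by
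this action.
\end{enumerate}
\end{cor}

\begin{ex}
Take the single chain $(0,\infty)$ with $\Theta=t^2$, and $A=\{0\}$. Then
$M=\R\times P_0$ for any complete simply connected Sasakian manifold $P_0$, and
the Killing field is the Reeb field. If $P_0$ is compact and irregular, the
closure of its flow is a torus of dimension greater than $\ell=1$. This cannot
happen when $M$ is compact~\cite[\S2.1]{ACGT2}.
\end{ex}

\begin{ex}
Take $A$ empty and all $d_\beta=0$, so that $\ell=m$ and $M$ is orthotoric.
Choose $c$ compact chains, made of $k_1,\ldots,k_c$ intervals, and $c$ open
chains on which $\Theta$ has no zero. Then $n=\ell$, and we obtain complete
orthotoric K\"ahler metrics on
\[
S^{2k_1+1}\times\cdots\times S^{2k_c+1}\times\R^c.
\]
By contrast, the only compact orthotoric manifold is
$\C P^m$~\cite[\S3.2]{ACGT2}.
\end{ex}

\subsection{Manifolds with a fixed point}

The $K_u$ have a common zero if and only if $|F(p)|=\ell$ for some
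$p\in\Delta$. This happens exactly when every chain contains at least one of
its endpoints. We then call these sets $F(p)$ \emph{vertices}. They are
obtained from $B$ by removing one point of each compact chain.

\begin{prop}\label{p:vertex}
Let $M$ be as in Theorem~\textup{\ref{t:main}}, and suppose that the $K_u$ have
a common zero. Then they generate an $\ell$-torus, and at most one chain is
compact. Moreover, $M$ is biholomorphic to an open subset of a holomorphic
fibre bundle over a complete K\"ahler manifold $S$, which is locally the
product $\prod_{a\in A}S_a$. The fibre is as follows.
\begin{enumerate}
\item If no chain is compact, it is $\prod_{\beta\in B}\C^{d_\beta+1}$.
\item Otherwise, let $B_0$ be the part of $B$ in the compact chain, and put
$\Pi(t)=\prod_{\beta\in B}(t-\beta)$. There are a constant $c\neq0$ and nonzero
integers $w_\beta$, equal to $1$ for $\beta\in B_0$, such that
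\begin{equation}\label{e:weights}
\Theta'(\beta)=-c\,w_\beta\,\Pi'(\beta)\qquad(\beta\in B).
\end{equation}
The fibre is the total space of $\bigoplus_{\beta\in B\smallsetminus
B_0}\cO(w_\beta)\otimes\C^{d_\beta+1}$ over $\C P^k$, where
$k+1=\sum_{\beta\in B_0}(d_\beta+1)$.
\end{enumerate}
If $\Delta$ is compact, then $M$ is the whole of this $\C P^k$-bundle.
\end{prop}
\begin{proof}
The group $\Lambda=\Gamma\cap\fg$ of translations in $\Gamma$ contains every
$2\pi u_\beta$. Let $F$ be a vertex, and let $\sum_{\beta\in F}s_\beta
u_\beta\in\Lambda$. Then $\Gamma$ contains $\exp\sum_{\beta\in F}s_\beta
T_\beta$, which has a fixed point. So each $s_\beta\in2\pi\Z$. Thus $(2\pi
u_\beta)_{\beta\in F}$ is a $\Z$-basis of $\Lambda$ for every vertex $F$, and
$\fg/\Lambda$ is a torus.

In particular, the Vandermonde determinant
\[
\prod_{\beta\in F}|\kappa_\beta|\prod_{\beta,\beta'\in F,\ \beta<\beta'}
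(\beta'-\beta)
\]
is the same for all vertices. Suppose that $\beta_1<\beta_2$ are zeros in one
compact chain, and $\beta_3<\beta_4$ are zeros in a later one. Comparing four
vertices $F_0\cup\{\beta_i,\beta_j\}$, with $i\in\{1,2\}$ and $j\in\{3,4\}$,
gives
\[
(\beta_3-\beta_1)(\beta_4-\beta_2)=(\beta_4-\beta_1)(\beta_3-\beta_2).
\]
But the two sides differ by $(\beta_2-\beta_1)(\beta_4-\beta_3)\neq0$. So at
most one chain is compact. (This is the quadrilateral obstruction
of~\cite[\S3.1]{ACGT2}.)

If one chain is compact, then $|B|=\ell+1$ and
$\sum_\beta\varepsilon_\beta/\Pi'(\beta)=0$. So the real numbers $w_\beta$
defined by~\eqref{e:weights} satisfy $\sum_\beta w_\beta u_\beta=0$. For each
$\beta_0\in B_0$ the set $B\smallsetminus\{\beta_0\}$ is a vertex, and so
$w_\beta/w_{\beta_0}\in\Z$. Both $\Theta'$ and $\Pi'$ alternate in sign along
$B_0$. Hence $w$ is constant on $B_0$, and we choose $c$ to make it $1$.

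Let $\Gamma_1\subset\Gamma$ be the central subgroup generated by the
$T_\beta-u_\beta$, $\beta\in B$. We claim that any $\gamma\in\Gamma$ which
fixes a point of $\prod_{a\in A}P_a$ lies in $\Gamma_1$. The $u_\beta$ span
$\fg$, so modulo $\Gamma_1$ we may assume that $\gamma$ acts trivially on
$\fg$. In case (i), $\gamma$ then fixes the point $z=0$ of $\cZ$. In case (ii),
take a point of $\cZ$ over the vertex $B\smallsetminus\{\beta_0\}$ at which
$z_{\beta_0}$ is an eigenvector of $\gamma$. After multiplying $\gamma$ by an
element of the circle $\exp(\R\sum_\beta w_\beta T_\beta)\subset\Gamma_1$, this
point is fixed. Since $\Gamma$ acts freely, the claim follows.

Thus $\Gamma_1$ is the kernel of $\Gamma\to\prod_{a\in A}\Aut(P_a)$, and the
image acts freely. The image is closed, because $\Gamma_1$ is cocompact in
$\prod_\beta U(d_\beta+1)\times\fg$. Its Lie algebra is spanned by the Reeb
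fields. So $S=\bigl(\prod_{a\in A}P_a\bigr)/\Gamma$ is a complete local
K\"ahler product.

Finally we apply Proposition~\ref{p:complex}. The quotient of
$\prod_\beta\C^{d_\beta+1}\times(\fg\otimes\C)$ by the complexification of
$\Gamma_1$ is $\prod_\beta\C^{d_\beta+1}$ in case (i). In case (ii), it is the
quotient of this space by $\C^\times$ acting with weights $w_\beta$, and on
$\cU$ the $z_\beta$ with $\beta\in B_0$ do not all vanish. This gives the
stated fibres. Local holomorphic sections of $\prod_{a\in A}(\R_+\times
P_a)\to S$ trivialize the bundle. If $\Delta$ is compact, then $M$ meets each
fibre in a nonempty compact open set, and so contains it.
\end{proof}

If $M$ is compact then all chains are compact, so there is just one. The set
$B$ then consists of points $\beta_0<\cdots<\beta_\ell$, with
$\Theta'(\beta_j)=-c\prod_{i\neq j}(\beta_j-\beta_i)$, and $M$ is a bundle of
projective spaces over $S$. This recovers the description
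in~\cite[\S4.1]{ACGT2}.

\subsection{Weakly Bochner-flat metrics}

A K\"ahler metric with $m\geq2$ is \emph{weakly Bochner-flat} if its Bochner
tensor is co-closed. Equivalently, its normalized Ricci form
\[
\tilde\rho=\rho-\frac{\mathit{Scal}}{2(m+1)}\,\omega
\]
is hamiltonian. The order of the metric is that of $\tilde\rho$.

We use the following local result of~\cite{ACG1}, as stated
in~\cite[\S4.3]{ACGT2}. If $\tilde\rho$ is a constant linear combination of
$\phi$ and $\omega$, then
\begin{equation}\label{e:wbf}
(\pc\Theta)'=\pc\,q
\end{equation}
on every $I_j^0$, for a single polynomial $q$ of degree at most $\ell+1$.
Furthermore, $g$ is K\"ahler--Einstein if and only if $\deg q\leq\ell$.

\begin{thm}\label{t:wbf}
Let $M$ be a complete connected weakly Bochner-flat K\"ahler manifold of order
$\ell\geq1$, and take $\phi=\tilde\rho$.
\begin{enumerate}
\item The Ricci curvature is bounded.
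\item The $K_u$ have a common zero. At most one chain is compact, and at most
one is noncompact.
\item A compact chain contains only one of the intervals $I_j$.
\end{enumerate}
In particular, every compact weakly Bochner-flat K\"ahler manifold has order
$0$ or $1$.
\end{thm}
\begin{proof}
Since $\ell\geq1$, the metric is not Einstein. So $\deg q=\ell+1$.

(i) By~\eqref{e:wbf}, $\Theta$ is a rational function of degree $\ell+2$ at
infinity on each $I_j^0$. At an infinite end, the integrand in (C2) would be
$O(|t|^{-3/2})$. Hence all chains are bounded, and so is
$\rho=\phi+(\tr\phi)\,\omega$.

(ii) Let $e$ be an endpoint of $I_j$ with $e\notin I_j$. By (C1), the rational
function $\Theta|_{I_j^0}$ vanishes to order at least two at $e$. Hence
$q=\Theta'+\Theta\,\pc'/\pc$ vanishes at $e$. Whether or not the ends of $I_j$
belong to it, $\pc\Theta$ tends to zero at both. So by Rolle's theorem, $q$ has
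a root in each $I_j^0$.

Suppose that such an endpoint $e$ exists. Then we have found all $\ell+1$ roots
of $q$, and they are simple. In particular $e$ is unique. On $I_j^0$, $q$ has
the sign of $\Theta$ to the left of its root, and the opposite sign to the
right. So $q$ has the same sign near the right end of $I_j^0$ as near the left
end of $I_{j+1}^0$, and $e$ cannot lie between them. Hence $e=\inf I_1$ or
$e=\sup I_\ell$.

Thus at most one chain is noncompact, and every chain contains one of its
endpoints. Proposition~\ref{p:vertex} now gives (ii).

(iii) Suppose that there is a compact chain. We use the notation of
Proposition~\ref{p:vertex}(ii), and put $B_1=B\smallsetminus B_0$. Along $B$
the sign of $\Pi'$ alternates. The sign of $\Theta'$ alternates within each
chain, but it is the same at the two facing endpoints of different chains.
Hence $w_\beta<0$ for $\beta\in B_1$.

By~\eqref{e:wbf} and~\eqref{e:weights},
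\[
q(\beta)=(d_\beta+1)\Theta'(\beta)=-c\,(d_\beta+1)\,w_\beta\,\Pi'(\beta)
\qquad(\beta\in B).
\]
Both $q$ and $\Pi$ have degree $\ell+1$. So there is a constant $b\neq0$ with
\[
q(t)=-c\,\Pi(t)\Bigl(b+\sum_{\beta\in B}\frac{(d_\beta+1)w_\beta}{t-\beta}
\Bigr).
\]
Write $\pc\Pi=U_0U_1$, where
\[
U_0=\prod_{\beta\in B_0}(t-\beta)^{d_\beta+1},\qquad
U_1=\prod_{\beta\in B_1}(t-\beta)^{d_\beta+1}\prod_{a\in A}(t-a)^{d_a}.
\]
Since $w_\beta=1$ on $B_0$, equation~\eqref{e:wbf} becomes
\begin{equation}\label{e:lambda}\begin{gathered}
(\pc\Theta+c\,U_0U_1)'=c\,U_0U_1\,\lambda,\\
\lambda(t)=-b+\sum_{\beta\in B_1}\frac{(d_\beta+1)(1-w_\beta)}{t-\beta}
+\sum_{a\in A}\frac{d_a}{t-a}.
\end{gathered}\end{equation}
The function $\pc\Theta+c\,U_0U_1$ vanishes at every point of $B_0$, and
$U_0U_1$ has no other zero on the compact chain. By Rolle's theorem, $\lambda$
has a zero in each $I_j^0$ contained in that chain.

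On the other hand, the poles of $\lambda$ lie outside the chain and have
positive residues. So $\lambda$ is strictly decreasing on the chain, unless
$A\cup B_1$ is empty, in which case $\lambda=-b\neq0$. In either case $\lambda$
has at most one zero there. This proves (iii).

If $M$ is compact, there is a single chain and it is compact. So $\ell=1$.
\end{proof}

\begin{rem}
The bound is sharp, since there are many compact examples of order
one~\cite{ACGT2,ACGT4}. It does not extend to noncompact manifolds. For
$\beta_1<\cdots<\beta_m<e$, the function $\Theta=(t-e)^2\prod_j(t-\beta_j)$ on
the chain $[\beta_1,e)$ is a complete profile of order $m$. It gives one of
Bryant's Bochner-flat metrics on $\C^m$~\cite{Bry}.
\end{rem}

The last step of the proof also settles the K\"ahler--Einstein case.

\begin{cor}
A compact connected K\"ahler--Einstein manifold which admits a hamiltonian
$2$-form of order $\ell\geq2$ is $\C P^m$ with a Fubini--Study metric.
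\end{cor}
\begin{proof}
Equation~\eqref{e:wbf} holds with $\deg q\leq\ell$. So~\eqref{e:lambda} holds
with $b=0$ and $B_1$ empty. Since $\lambda$ has at least two zeros on the
chain, $A$ is empty. By Proposition~\ref{p:vertex}, $M$ is biholomorphic to
$\C P^m$. Its K\"ahler--Einstein metric is unique up to automorphism and
scale~\cite{BM}.
\end{proof}

\end{document}
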